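\documentclass[12pt,a4paper]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\grass}[2]{\mathcal{G}_{or}^{#1}(#2)}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sN}{\mathsf{N}}

\title{Intrinsic parallel transport in non-positive sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Egidi proved that, on a compact manifold with non-positive curvature operator, a smooth function on oriented $k$-planes which is preserved by intrinsic parallel transports is preserved by all parallel transports. We show that non-positive sectional curvature suffices, unless an irreducible de Rham factor has dimension $8,12,16,\ldots$. On such factors we only need a sign on bivectors of rank at most four. Under the original curvature assumption we also extend the theorem to measurable functions for $k\geq2$, and deduce that almost every intrinsic orbit is dense in its holonomy orbit.
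\end{abstract}

\tableofcontents

\section{Introduction}

Pestov's Identity \cite{PS,Kn} is an energy identity for the geodesic vector field in which the curvature enters through a single term. Egidi \cite{Eg} carried it over to frame bundles and obtained from it a rigidity theorem on $\grass kM$, the bundle of oriented tangent $k$-planes of a Riemannian $n$-manifold $M$. In her terminology, the parallel transport of a plane $A$ along a geodesic is \emph{intrinsic} when the geodesic is tangent to $A$. We call a function on $\grass kM$ \emph{intrinsically invariant} if all intrinsic transports preserve it, and \emph{parallel} if all parallel transports do. Theorem 1.1 of \cite{Eg} says that, if $M$ is compact and its curvature operator $\cR$ is non-positive, every smooth intrinsically invariant function is parallel.

In this article we weaken the curvature assumption and, separately, the regularity assumption. Manifolds are connected and without boundary. Consider the conditions
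\[
(\mathrm C_p)\qquad \langle\cR W,W\rangle\leq0\quad\text{for all }W=x_1\wedge y_1+\ldots+x_p\wedge y_p .
\]
Condition $(\mathrm C_1)$ means non-positive sectional curvature, and $(\mathrm C_{\lfloor n/2\rfloor})$ means $\cR\leq0$. The latter is strictly stronger: some compact negatively curved manifolds carry no metric with $\cR\leq0$ \cite{AF}. The proof in \cite{Eg} uses $(\mathrm C_p)$ with $p=\min(k,n-k)$. So sectional curvature is enough for that proof when $k=n-1$ or $k=1$, the second case being due to Knieper (see \cite{Eg}). Our main result covers all $k$.

\begin{thm}\label{thm:main}
Let $M$ be a compact $n$-manifold of non-positive sectional curvature. If its universal cover has irreducible de Rham factors with dimension in $\{8,12,16,\ldots\}$, assume that these satisfy $(\mathrm C_2)$. Then, for $1\leq k\leq n$, every smooth intrinsically invariant function on $\grass kM$ is parallel.
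\end{thm}

This contains Egidi's theorem. Nothing beyond the sign of the sectional curvature is required if $n\leq7$, or if $M$ is locally irreducible and $4\nmid n$.

The closest earlier results for sectional curvature assume that it is strictly negative. The conclusion follows whenever the frame flow is ergodic on the holonomy bundles. Brin and Gromov \cite{BG} proved this for odd $n\neq7$, and for K\"ahler manifolds whose complex dimension is odd or equal to $2$. After work of Ceki\'c, Lefeuvre, Moroianu and Semmelmann \cite{CLMS}, Zhang and Zhang \cite{ZZ} proved it under strict $1/4$-pinching. A $k$-form defines an intrinsically invariant function exactly when it is a Killing form, and Barberis, Moroianu and Semmelmann \cite{BMS} showed that Killing $2$- and $3$-forms are parallel in negative curvature. Theorem \ref{thm:main} needs no pinching and applies to arbitrary smooth functions. We take from \cite{BG} the idea of reducing the structure group of a sphere, and from \cite{BMS,CLMS} that of excluding nearly K\"ahler and nearly parallel $\mathrm G_2$ structures by their Ricci curvature. What replaces pinching here is the presence of a second frame flow.

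Our second result removes smoothness.

\begin{thm}\label{thm:meas}
Let $M$ be compact, let $2\leq k\leq n-1$, and assume $(\mathrm C_p)$ with $p=\min(k,n-k)$, for instance $\cR\leq0$. Then every measurable intrinsically invariant function on $\grass kM$ is parallel.
\end{thm}

Write $I(A)$ and $T(A)$ for the sets of planes reached from $A$ by finitely many intrinsic, respectively arbitrary, transports along geodesics. It is asked in \cite[Section 5.2]{Eg} whether the planes $A$ with $I(A)$ dense in $T(A)$ are dense. For $k\geq2$ the answer is yes.

\begin{cor}\label{cor:dense}
Under the assumptions of Theorem \ref{thm:meas}, $I(A)$ is dense in $T(A)$ for all $A$ in a residual set of full measure.
\end{cor}

The measurable statement for $k=1$, which we do not treat, contains the ergodicity problem for the geodesic flow; for surfaces this was solved recently in \cite{RRW}. Theorem \ref{thm:meas} comes from inserting a function of the vertical Laplacian into Pestov's Identity, as Paternain and Salo \cite{PaS} did on the unit tangent bundle. For $k\geq3$ the method also gives the stability estimate \eqref{eq:hardy}, whose constant depends only on $k$.

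We have not been able to remove $(\mathrm C_2)$ from Theorem \ref{thm:main}, nor to prove Theorem \ref{thm:meas} under $(\mathrm C_1)$ for all $k$. Our proof does reduce the first problem to $k=2$, see Remark \ref{rmk:open}.

Section 2 fixes the notation, and Section 3 contains Pestov's Identity and its weighted version. Section 4 deals with functions invariant under two frame flows on an irreducible manifold. The results stated above are proved in Section 5.

\section{The bundle $\grass kM$ and its differential operators}

We assume $1\leq k\leq n-1$, since for $k=n$ every transport is intrinsic. The measure on $\grass kM$ is the Riemannian volume times the invariant probability measure on the fibres, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to the corresponding $L^2$-spaces.

\subsection{Horizontal operators}

We regard an orthonormal frame $e=(e_1,\ldots,e_n)$ as an isometry $\R^n\to T_xM$. For $u\in\R^n$, let $Z_u$ be the horizontal vector field on the frame bundle which projects to $eu$ at $e$. If $\epsilon_1,\ldots,\epsilon_n$ is the standard basis, $Z_i=Z_{\epsilon_i}$ generates the $i$-th frame flow. A function $\varphi$ on $\grass kM$ lifts to $e\mapsto\varphi(e_1\wedge\ldots\wedge e_k)$. It is intrinsically invariant if the lift is invariant under the first $k$ frame flows, and parallel if the lift is invariant under all $n$ of them. For measurable functions, invariance is meant almost everywhere for each fixed time.

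A \emph{semi-basic vector field} $\xi$ assigns to a plane $A\subset T_xM$ a vector $\xi(A)\in T_xM$. An example is the horizontal gradient $\nabla\varphi$. Let $(\Pi\xi)(A)$ be the orthogonal projection of $\xi(A)$ to $A$, and put $\Pi^\perp=1-\Pi$. A locally integrable $\varphi$ is intrinsically invariant if and only if $\Pi\nabla\varphi=0$, and parallel if and only if $\nabla\varphi=0$, in the sense of distributions.

\subsection{Vertical operators}

Fix an orthonormal basis of $T_xM$ and put $E_{ij}v=\langle e_i,v\rangle e_j-\langle e_j,v\rangle e_i$. On the fibre over $x$ define
\[
L_{ij}\varphi(A)=\frac d{dt}\Big|_{t=0}\varphi(e^{tE_{ij}}A),\qquad
\Delta=-\sum_{i<j}L_{ij}^2,\qquad
W_\varphi=\sum_{i<j}(L_{ij}\varphi)\,e_i\wedge e_j .
\]
The $L_{ij}$ are skew-adjoint, and $[L_{ij},L_{jl}]=L_{il}$ for distinct $i,j,l$. Rotations of $A$ and of $A^\perp$ fix the point $A$, so $W_\varphi(A)\in A\wedge A^\perp$. It is therefore a sum of $\min(k,n-k)$ decomposable bivectors.

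On semi-basic fields $\xi=\sum\xi_ie_i$ we let $L_{ij}$ and $\Delta$ act on the components, and we set
\[
\sB\xi=\sum_{i<j}L_{ij}E_{ij}\xi=\sum_{i,j}(L_{ij}\xi_i)e_j,\qquad
\sC=-\sum_{i<j}(L_{ij}-E_{ij})^2=\Delta+2\sB+n-1 .
\]
Both operators are symmetric and independent of the basis. The first is the conformal weight operator (see \cite{SW}). The second is the Casimir operator for the action of $SO(T_xM)$ on semi-basic fields. Hence it is non-negative and commutes with $\sB$ and $\Pi$. Being elliptic on the fibre, it has finite-dimensional eigenspaces.

\section{Weighted Pestov's Identity}

\subsection{A preliminary lemma}

\begin{lemma}\label{lem:B}
On each fibre the following holds.
\begin{itemize}
\item[(i)] $\Pi^\perp\sB\Pi^\perp=-k\Pi^\perp$ and $\Pi\sB\Pi=-(n-k)\Pi$.
\item[(ii)] The operator $\sN=\sB(\sB+n)$ commutes with $\Pi$, and $-n^2/4\leq\sN\leq\sC$.
\end{itemize}
\end{lemma}

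\begin{proof}
(i) We compute at $A=e_1\wedge\ldots\wedge e_k$, with indices $a\leq k<b$. Suppose that $\Pi\xi=0$. Differentiating $\langle\xi(e^{tE_{ab}}A),e^{tE_{ab}}e_a\rangle=0$ gives $L_{ab}\xi_a=-\xi_b$. The vector fields $L_{ib}$ with $i>k$ vanish at $A$, so $(\sB\xi)_b=\sum_aL_{ab}\xi_a=-k\xi_b$. Exchanging $A$ and $A^\perp$ gives the other formula.

(ii) By (i), $\Pi\sB^2\Pi^\perp=-n\,\Pi\sB\Pi^\perp$, so the symmetric operator $\sN$ commutes with $\Pi$. Also $\sN+n^2/4=(\sB+n/2)^2\geq0$. Finally, integrating over the fibre,
\begin{align*}
0\leq\frac16\sum_{i,j,l}\|L_{ij}\xi_l+L_{jl}\xi_i+L_{li}\xi_j\|^2
&=(\Delta\xi,\xi)-\sum_{i,j,l}\big(\xi_l,\,L_{jl}L_{ij}\xi_i+[L_{ij},L_{jl}]\xi_i\big)\\
&=\big((\Delta-\sB^2-(n-2)\sB)\xi,\xi\big).
\end{align*}
Thus $\sN\leq\Delta+2\sB\leq\sC$.
\end{proof}

\subsection{Pestov's Identity}

We use the identity in the form of a Weitzenb\"ock formula; see \cite{CLMS2} for the relation between the two.

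\begin{lemma}\label{lem:pestov}
Every $\varphi\in C_c^\infty(\grass kM)$ satisfies
\begin{equation}\label{eq:pestov}
(\sB\nabla\varphi,\nabla\varphi)=-\int\langle\cR W_\varphi,W_\varphi\rangle .
\end{equation}
If $\varphi$ is intrinsically invariant, then
\begin{equation}\label{eq:egidi}
k\|\nabla\varphi\|^2=\int\langle\cR W_\varphi,W_\varphi\rangle .
\end{equation}
\end{lemma}

\begin{proof}
We view $\varphi$ as a section of the bundle over $M$ whose fibres are the functions on the Grassmannians of the tangent spaces. The curvature of this bundle is minus the derivative along the infinitesimal rotation $R(y,z)$. Since $\langle\cR(y\wedge z),v\wedge w\rangle=\langle R(y,z)w,v\rangle$, this reads
\begin{equation}\label{eq:ricci}
\nabla^2_{y,z}\varphi-\nabla^2_{z,y}\varphi=\langle\cR(y\wedge z),W_\varphi\rangle .
\end{equation}
The operator-valued $2$-form $(L_{ij})$ is parallel. Integration by parts on $M$ gives
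\[
\sum_{i,j}(L_{ij}\nabla_i\varphi,\nabla_j\varphi)=-\sum_{i<j}\big(L_{ij}\varphi,\nabla^2_{i,j}\varphi-\nabla^2_{j,i}\varphi\big),
\]
which is \eqref{eq:pestov}. Equation \eqref{eq:egidi} follows by Lemma \ref{lem:B}(i).
\end{proof}

Up to normalisation, \eqref{eq:egidi} is the formula behind the theorem of \cite{Eg}.

\subsection{Weighted version}

For $s>0$ we write $\sC_s=\sC+s$.

\begin{thm}\label{thm:weighted}
Let $2\leq k\leq n-1$ and let $M$, not necessarily compact, satisfy $(\mathrm C_p)$ with $p=\min(k,n-k)$. Let $\varphi\in C_c^\infty(\grass kM)$. Then, for every $\Lambda\geq n^2$,
\begin{equation}\label{eq:log}
\|\sC_{n^2}^{-1}\nabla\varphi\|^2\leq\log\Lambda\,\|\Pi\nabla\varphi\|^2+\Lambda^{-1/2}\|\Pi\nabla\varphi\|\,\|\nabla\varphi\| .
\end{equation}
If $k\geq3$, then moreover
\begin{equation}\label{eq:hardy}
\|(\Delta+n^2)^{-1/2}\nabla\varphi\|\leq\frac9{k-2}\,\|\Pi\nabla\varphi\| .
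\end{equation}
\end{thm}

\begin{proof}
Let $s\geq n^2$ and $\xi=\nabla\varphi$. Powers of $\Delta+s+n-1$ preserve smoothness and commute with $\nabla$ and $\sB$. Applying \eqref{eq:pestov} to $(\Delta+s+n-1)^{-1/2}\varphi$, we get
\begin{equation}\label{eq:pos}
\big(\sB(\sC_s-2\sB)^{-1}\xi,\xi\big)\geq0 .
\end{equation}
Consider, on one fibre, a joint eigenspace of $\sC_s$ and $\sN$ with eigenvalues $c$ and $\nu$. By Lemma \ref{lem:B} it is preserved by $\sB$ and $\Pi$, and $-n^2/4\leq\nu\leq c-s$. We have $n\leq\sqrt c$, and $\sB+n/2$ has norm $(\nu+n^2/4)^{1/2}\leq\sqrt c$ on this space. So its elements $\eta$ satisfy
\begin{align*}
(\sB\eta,\eta)&=-k\|\eta\|^2+(2k-n)\|\Pi\eta\|^2+2\big((\sB+\tfrac n2)\Pi\eta,\Pi^\perp\eta\big)\\
&\leq-k\|\eta\|^2+3\sqrt c\,\|\Pi\eta\|\,\|\eta\| .
\end{align*}
On the same space, $(c-2\sB)(c+2n+2\sB)$ is the scalar $q=c^2+2nc-4\nu$. As $n\geq3$, we have $c^2\leq q\leq(c+n)^2\leq2c^2$. Hence $\sB(c-2\sB)^{-1}=(c\sB+2\nu)/q$, and
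\[
\big(\sB(c-2\sB)^{-1}\eta,\eta\big)\leq-\Big(\frac{k-2}{2c}+\frac s{c^2}\Big)\|\eta\|^2+\frac3{\sqrt c}\|\Pi\eta\|\,\|\eta\| .
\]
We sum over the eigenspaces and integrate over $M$. By \eqref{eq:pos} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:key}
\frac{k-2}2\|\sC_s^{-1/2}\xi\|^2+s\|\sC_s^{-1}\xi\|^2\leq3a\|\Pi\xi\|,\qquad\text{where }a=\|\sC_{n^2}^{-1/2}\xi\| .
\end{equation}
For $k\geq3$, the choice $s=n^2$ gives $a\leq\frac6{k-2}\|\Pi\xi\|$. The definition of $\sC$ shows that $\sC\leq2\Delta+2(n-1)$, so $\sC_{n^2}\leq2(\Delta+n^2)$, and \eqref{eq:hardy} follows.

For any $k\geq2$, drop the first term of \eqref{eq:key}, divide by $s$ and integrate over $[n^2,\Lambda]$:
\[
a^2-\|\sC_\Lambda^{-1/2}\xi\|^2\leq3a\log\Lambda\,\|\Pi\xi\| .
\]
Since $\|\sC_\Lambda^{-1/2}\xi\|^2\leq a\Lambda^{-1/2}\|\xi\|$, we obtain $a\leq3\log\Lambda\,\|\Pi\xi\|+\Lambda^{-1/2}\|\xi\|$. Inserting this into \eqref{eq:key} with $s=n^2\geq9$ proves \eqref{eq:log}.
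\end{proof}

\begin{rmk}
No estimate of the form \eqref{eq:hardy} holds for $k\leq2$. On a flat torus, the functions $\varphi=u(A)\cos\langle\zeta,x\rangle$ would give $|\int u|\leq C\|\,|\Pi\zeta|\,u\|$ for all $u$. But $|\Pi\zeta|^{-1}$ is square integrable on the Grassmannian only for $k\geq3$.
\end{rmk}

\section{Invariant functions on the frame bundle}

In this section $X$ is a complete, simply connected, irreducible, non-symmetric manifold of non-positive sectional curvature and dimension $n\geq4$, and $\Gamma$ is a discrete cocompact group of isometries. We denote by $PX$ the bundle of oriented orthonormal frames. A \emph{holonomy bundle} $\cP\subset PX$ consists of all parallel translates of one frame. A function on $PX$ is called parallel if it is constant on each holonomy bundle.

The manifold $X$ is not Ricci-flat, as it would then be flat. By Berger's classification \cite[Chapter 10]{Be}, the structure group $G\subset SO(n)$ of $\cP$ is conjugate to
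\[
SO(m),\qquad U(m)\qquad\text{or}\qquad Sp(m)Sp(1),
\]
acting on $\R^n=\F^m$ with $\F=\R,\mathbb C,\mathbb H$ respectively and $m\geq2$. In these three cases we write $G_p$ for $SO(p)$, $SU(p)$, $Sp(p)$. The group $G$ has finite index in its normaliser in $O(n)$. Passing to a subgroup of finite index, we may therefore assume that $\Gamma$ preserves the holonomy bundles.

The functions $f$ and $\varphi$ below are always smooth and $\Gamma$-invariant. Lemma \ref{lem:pestov} applies to $\Gamma$-invariant functions, with integrals taken over the compact manifold $PX/\Gamma$. We say that $(\mathrm P_j)$ holds if every intrinsically invariant $\varphi$ on $\grass jX$ is parallel. By \eqref{eq:egidi}, $(\mathrm P_1)$ always holds, and $(\mathrm C_2)$ implies $(\mathrm P_2)$.

\subsection{Reductions of the structure group}

We need two topological results.
\begin{itemize}
\item[(T1)] (Leonard \cite{Le}, see also \cite[Section 1]{CC}.) For even $p\geq2$, the principal bundle $G_{p+1}\to G_{p+1}/G_p$ has no reduction to a proper closed connected subgroup of $G_p$, except to $SU(3)$ or $U(3)$ when $G_p=SO(6)$.
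\item[(T2)] Let $n\equiv2\pmod4$, $n\geq6$. If $TS^{n-1}$ reduces to a proper closed connected subgroup of $SO(n-1)$, this subgroup fixes a unit vector and is transitive on the unit sphere of its orthogonal complement. This is \cite[Theorem 1.6]{BHJM}; the possible exception $n=134$ left there is excluded in \cite[Section 5]{MS}.
\end{itemize}
We write $H^0$ for the identity component of $H$. Over a simply connected base, each component of a principal $H$-bundle is a principal $H^0$-bundle.

\begin{lemma}\label{lem:leonard}
Let $p\geq2$ be even and $G_p\neq SO(2)$. Let $K=G_p\cdot K_1$ be an almost direct product, where $K_1$ is a torus, or $K_1=Sp(1)$ and $\F=\mathbb H$. Suppose that the $K$-bundle induced by $G_{p+1}\to G_{p+1}/G_p$ reduces to a closed subgroup $H$. Then $G_p\subset H$, or else $G_p=SO(6)$ and $SU(3)\subset H^0\subset U(3)\cdot K_1$ for some complex structure on $\R^6$.
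\end{lemma}

\begin{proof}
The base is a sphere of dimension at least $4$. So the clutching map lifts to $G_p\times K_1$, and it is homotopic to a map into the identity component $\tilde H$ of the preimage of $H$. Hence $G_{p+1}\to G_{p+1}/G_p$ reduces to the projection of $\tilde H$ to $G_p$, to which (T1) applies. If this projection is onto, the Lie algebra of $H$ contains the graph of a homomorphism $\mathfrak g_p\to\mathfrak k_1$, and every such homomorphism is zero. In the exceptional case the same argument applies to $\mathfrak{su}(3)$.
\end{proof}

\begin{lemma}\label{lem:red}
Let $j\in\{1,2\}$ and assume $(\mathrm P_j)$. Let $f:PX\to\R^d$ satisfy $Z_if=0$ for $i\leq j$. Let $\cP$ be a holonomy bundle with group $G$, and put $K=G\cap(SO(j)\times SO(n-j))$.
\begin{itemize}
\item[(i)] There are a smooth $\psi:K\to\R^d$ and a smooth reduction $\cQ$ of $\cP\to\cP/K$ to the group $H=\{h\in K:\psi(h\,\cdot)=\psi\}$ such that $f(eh)=\psi(h)$ for all $e\in\cQ$ and $h\in K$. The bundle $\cQ$ is invariant under $\Gamma$ and under the first $j$ frame flows.
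\item[(ii)] If $K$ is connected and $[K,K]\subset H$, then $f$ is constant on $\cP$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $K'=SO(j)\times SO(n-j)$ and define $\hat f:PX\to C^\infty(K',\R^d)$ by $\hat f(e)(h)=f(eh)$. This map is $K'$-equivariant. It is invariant under the first $j$ frame flows because $K'$ preserves $\R^j$. Let $\hat f_V$ be its projection to a finite sum $V$ of isotypic components. As $G$ is closed, there is also an equivariant map $\Phi$ from $PX$ to a representation of $SO(n)$ whose level sets are the holonomy bundles.

A $K'$-invariant polynomial in $(\hat f_V,\Phi)$ is an intrinsically invariant function on $\grass jX$. By $(\mathrm P_j)$ it is constant on $\cP$. Invariant polynomials separate the orbits of a compact group, so $(\hat f_V,\Phi)(\cP)$ lies in one $K'$-orbit. Since $\Phi$ is constant on $\cP$, with stabiliser $G$, the set $\hat f_V(\cP)$ is one $K$-orbit. This holds for all $V$. By compactness of $K$, the functions $\hat f(e)|_K$ with $e\in\cP$ therefore form a single $K$-orbit. Pick $\psi$ in it and let $\cQ=\{e\in\cP:\hat f(e)|_K=\psi\}$. By the descending chain condition for closed subgroups, some finite isotypic projection of $\psi$ has stabiliser exactly $H$. So $\cQ$ is a level set of a smooth equivariant map $\cP\to H\backslash K$, and it has all the stated properties.

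(ii) We must show that $H=K$. Otherwise there is a non-trivial character $\chi:K\to S^1$ which is trivial on $H$. Define $q:\cP\to S^1$ by $q(eh)=\chi(h)$ for $e\in\cQ$. Then $q$ is $\Gamma$-invariant and $Z_1q=0$. A non-trivial character of a compact connected group is not null-homotopic, so neither is the restriction of $q$ to a fibre of $\cP\to X$. Hence $\pi_1(G)$ is infinite, and $G=U(m)$.

On each fibre $q$ is homotopic to $\det^\ell$, for a fixed $\ell\neq0$. So we can write uniquely $q=\exp(i\theta)q_0$, where $\theta$ is real with mean zero on each fibre and $q_0(eg)=\det(g)^\ell q_0(e)$. Both $\theta$ and $q_0$ are smooth and $\Gamma$-invariant. There is a vector field $\alpha$ on $X$ with $Z_uq_0=-i\langle\alpha,eu\rangle q_0$, and $Z_1q=0$ becomes $Z_1\theta=\langle\alpha,e_1\rangle$. Averaging $\theta$ over the stabiliser of $\epsilon_1$ in $G$ gives a function $\bar\theta$ on $\grass1X$ such that $\xi=\nabla\bar\theta-\alpha$ satisfies $\Pi\xi=0$. Since $\sB\alpha=0$, Lemmas \ref{lem:B} and \ref{lem:pestov} with $k=1$ give
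\[
-\|\xi\|^2=(\sB\xi,\xi)=(\sB\nabla\bar\theta,\nabla\bar\theta)\geq0 .
\]
Thus $\alpha=\nabla\bar\theta$, and taking fibre means shows that $\alpha=0$. Then $q_0$ is constant on the holonomy bundle $\cP$, contradicting $\ell\neq0$.
\end{proof}

\subsection{Functions on $2$-planes}

The sphere $S^3$ is parallelisable, so topology gives no information when $n=4$. The next lemma takes its place.

\begin{lemma}\label{lem:four}
Let $s_1,s_2,s_3$ be a smooth orthonormal frame field on the unit sphere $S^3\subset\R^4$, and write $s_y=\sum y_is_i$. Let $\psi\in C^\infty(S^2)$ have finite stabiliser in $SO(3)$. Suppose that the function $s_y(v)\mapsto\psi(y)$ on the unit tangent bundle of $S^3$ is invariant under the geodesic flow. Then the $s_i$ are Killing fields.
\end{lemma}

\begin{proof}
Let $D$ be the Levi-Civita connection of $S^3$. Define a matrix-valued function $\Theta$ on $S^3$ by $D_{s_y}s_z=s_{\Theta y\times z}$. The components of the velocity of a geodesic satisfy $\dot y=y\times\Theta y$. So $\Theta$ takes values in the vector space $\mathcal V$ of those matrices $N$ for which the vector field $Y_N(y)=y\times Ny$ annihilates $\psi$. Note that $Y_N=0$ exactly when $N$ is scalar. By assumption, no field $u\times y$ with $u\neq0$ annihilates $\psi$, and hence neither does a non-zero polynomial multiple of one. In particular, $\mathcal V$ contains no matrix of rank one.

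We claim that $\dim\mathcal V\leq2$. Otherwise there are $N,N'\in\mathcal V$ with $Y_N,Y_{N'}$ linearly independent over $\R$. These fields are collinear on the non-empty open set where $d\psi\neq0$, so the polynomial $Y_N\times Y_{N'}$ vanishes. By unique factorisation, both are polynomial multiples of one homogeneous polynomial field $Y$, which has degree at most one by independence. Since $\langle Y(y),y\rangle=0$, it is of the form $u\times y$, a contradiction.

Next, a linear map $\beta:\R^3\to\mathcal V$ with $\beta(y)z=\beta(z)y$ must vanish. Indeed, $\beta(z)=0$ for some $z\neq0$, so all the matrices $\beta(y)$ kill $z$. The image of $\beta$ thus misses the identity and has dimension at most one. Write $\beta(y)=\ell(y)N$. If $\beta\neq0$, symmetry forces $N$ to vanish on $\ker\ell$, so $N$ has rank one, which is excluded.

As $S^3$ has constant curvature one,
\[
(s_y\Theta)z-(s_z\Theta)y=-y\times z-\Theta y\times\Theta z+\Theta(\Theta y\times z-\Theta z\times y).
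\]
By the previous paragraph, the left-hand side determines the linear map $y\mapsto s_y\Theta\in\mathcal V$. So there are polynomial vector fields $\Xi_y$ on $\mathcal V$ with $s_y\Theta=\Xi_y(\Theta)$. Thus $\Theta$ intertwines the flow of $s_y$ with the local flow of $\Xi_y$, and the rank of $d\Theta$ is invariant under the flows of the $s_y$. The rank is therefore constant on $S^3$.

It is not two, since $\Theta(S^3)$ would then be open and compact in a plane. Suppose that it is one. As $S^3$ is simply connected, the image of $d\Theta$ is spanned by a smooth unit vector $\tau:S^3\to\mathcal V$. The $1$-form $\langle d\Theta,\tau\rangle$ has no zeros. It is closed, because locally it is the differential of the arc length on the image curve. No such form exists on $S^3$.

Hence $\Theta$ is constant, and the $s_i$ span a Lie algebra. The diffeomorphisms preserving the frame field then form a simply transitive subgroup of $SO(4)$. Such a subgroup consists of the left, or of the right, multiplications by unit quaternions. Its invariant vector fields generate the multiplications on the other side, so they are Killing fields.
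\end{proof}

\begin{prop}\label{prop:P2}
If $n=4$ or $n\equiv2\pmod4$, and $m$ is even, then $(\mathrm P_2)$ holds.
\end{prop}

\begin{proof}
Here $G=SO(n)$ or $G=U(2)$. Let $\varphi$ be intrinsically invariant on $\grass2X$, and apply Lemma \ref{lem:red} with $j=1$ to its lift. If $G=U(2)$, then $K$ is a circle and part (ii) shows that $\varphi$ is parallel.

Let $G=SO(n)$ and suppose that $\varphi$ is not constant. Then $\psi$ is a non-constant function on $S^{n-2}$, and $H\neq SO(n-1)$ is its stabiliser. A component $\cQ^0$ of $\cQ$ is invariant under the first frame flow and reduces the tangent bundle of each unit sphere $S_xX$ to $H^0$. We claim that there is a smooth field of unit vectors $s(v)\perp v$, for $v\in SX$, which is parallel along geodesics and restricts to a Killing field of every $S_xX$.

If $n=4$ and $H$ is finite, $\cQ^0$ is a frame field $(v,s_1(v),s_2(v),s_3(v))$ with $\varphi(v\wedge s_y(v))=\psi(y)$. The plane $v\wedge\dot v$ is constant along a great circle, so Lemma \ref{lem:four} applies, and we take $s=s_1$.

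In all other cases, $H^0$ fixes a unit vector and is transitive on the unit sphere of its complement. This is (T2) for $n\geq6$, while $H^0=SO(2)$ for $n=4$. The fixed vector defines a field $s$ which is parallel along geodesics, and
\[
\varphi(v\wedge w)=\Psi(\langle s(v),w\rangle)
\]
for orthonormal $v,w$, with $\Psi$ smooth and non-constant on $(-1,1)$. Rotating $(v,w)$ in its own plane gives $\Psi'(\langle s(v),w\rangle)\,\langle d_vs(w),w\rangle=0$. So for each $v$, the quadratic form $\langle d_vs(w),w\rangle$ vanishes on an open subset of the unit sphere of $v^\perp$, hence identically. This proves the claim.

A Killing field of unit length on a round sphere is of the form $v\mapsto Jv$, with $J$ an orthogonal complex structure. Since $s$ is parallel along geodesics, $(\nabla_vJ)v=0$, that is, $X$ is nearly K\"ahler. By Nagy \cite{Na}, a complete simply connected nearly K\"ahler manifold is the product of a K\"ahler manifold and a manifold of positive Ricci curvature. Hence $X$ is K\"ahler, which contradicts $G=SO(n)$.
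\end{proof}

\subsection{Consequence for two frame flows}

One of $m-1$ and $m-2$ is even. So (T1) can be applied either over the unit vectors or over the $2$-planes.

\begin{prop}\label{prop:two}
Assume that $m$ is odd or that $(\mathrm P_2)$ holds. Let $f:PX\to\R$ satisfy $Z_1f=Z_2f=0$. If $G=SO(8)$, assume in addition that $Z_3f=0$ or that $f$ depends only on $(e_1,e_2)$. Then $f$ is parallel.
\end{prop}

\begin{proof}
We show that $f$ is constant on a given holonomy bundle $\cP$. If $\F\neq\R$, we may assume by continuity that $0<|\langle\epsilon_1,\epsilon_2\rangle_\F|<1$ for the $\F$-Hermitian structure on $\R^n$ defined by the group $G$ of $\cP$. In all cases, $\epsilon_1$ and $\epsilon_2$ are then independent over $\F$.

\medskip\noindent
\emph{Case 1: $m$ is odd and $n\neq7$.} Apply Lemma \ref{lem:red} with $j=1$. The group $K$ is $SO(m-1)$, $U(m-1)$ or $Sp(m-1)Sp(1)$, and over a unit sphere $S_xX$ the bundle $\cP\to\cP/K$ is induced by $G_m\to G_m/G_{m-1}$. Lemma \ref{lem:leonard} gives $G_{m-1}\subset H$. This subgroup is normal in $K$, so $f|_\cP$ is invariant under the right action of $G_{m-1}$, the stabiliser of $\epsilon_1$ in $G_m$.

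The vector space $U=\{u:Z_uf=0\text{ on }\cP\}$ is therefore $G_{m-1}$-invariant. It contains $g\epsilon_2-\epsilon_2$ for all $g\in G_{m-1}$, and these vectors span $(\F\epsilon_1)^\perp$. By symmetry, $U$ also contains $(\F\epsilon_2)^\perp$. Since $\F\epsilon_1\cap\F\epsilon_2=0$, we conclude that $U=\R^n$.

\medskip\noindent
\emph{Case 2: $m$ is even and $G\neq SO(8)$.} Apply Lemma \ref{lem:red} with $j=2$. Rotations of the plane $\epsilon_1\wedge\epsilon_2$ preserve $\langle\epsilon_1,\epsilon_2\rangle_\F$, so they extend to $\F$-linear isometries. The stabiliser $K$ of this oriented plane is thus
\[
SO(2)\times SO(m-2),\qquad SO(2)\times U(m-2)\qquad\text{or}\qquad SO(2)\cdot U(1)\cdot Sp(m-2),
\]
where the last $U(1)$ comes from the centraliser of $\langle\epsilon_1,\epsilon_2\rangle_{\mathbb H}$ in $Sp(1)$. So $K$ is connected. Either it is abelian, or $[K,K]=G_{m-2}$ is semisimple. In the second situation, fix a fibre of $\cP$ and consider the orbit of the plane under $G_{m-1}$, the stabiliser of $\epsilon_1$ in $G_m$. Over this orbit, $\cP\to\cP/K$ is induced by $G_{m-1}\to G_{m-1}/G_{m-2}$, and Lemma \ref{lem:leonard} gives $G_{m-2}\subset H$. In both situations Lemma \ref{lem:red}(ii) applies.

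\medskip\noindent
\emph{Case 3: $G=SO(n)$ with $n=7$ or $8$.} Put $j=n-6$, so that $(\mathrm P_j)$ holds and $K=SO(j)\times SO(6)$. If $n=8$ and $f$ depends only on $(e_1,e_2)$, then $SO(6)\subset H$ and Lemma \ref{lem:red}(ii) applies. So we may assume that $Z_if=0$ for $i\leq j+1$. Right translations by $SO(j+1)$ preserve these equations. By the Peter--Weyl theorem, it is enough to treat an $SO(j+1)$-equivariant solution $f:PX\to\R^d$.

Suppose that $f$ is not constant. By Lemma \ref{lem:red}(ii), $SO(6)\not\subset H$. As in the previous cases, Lemma \ref{lem:leonard} then gives $SU(3)\subset H^0\subset SO(j)\times U(3)$. Since $\grass jX$ is simply connected, a component of $\cQ$ defines an orthogonal complex structure $J_A$ on $A^\perp$, smoothly in $A\in\grass jX$. It is preserved by intrinsic transports. Moreover, on the frames with $e_1\wedge\ldots\wedge e_j=A$ we have $f(ge)=f(e)$ for all $g\in SU(A^\perp,J_A)$.

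For an oriented $(j+1)$-plane $A'$, let $S(A')$ be the group of all $g\in SO(A'^\perp)\cong SO(5)$ such that $f(ge)=f(e)$ whenever $e_1\wedge\ldots\wedge e_{j+1}=A'$. Write $A'=A\wedge b$ with a unit vector $b\perp A$. By equivariance, $S(A')$ contains the stabiliser of $b$ in $SU(A^\perp,J_A)$. This is a copy of $SU(2)$ whose fixed line in $A'^\perp$ is $\R J_Ab$. On the other hand $S(A')\neq SO(5)$, since otherwise the transitivity of $SU(3)$ on $S^5$ would give $SO(6)\subset H$.

Under this $SU(2)$, the summand $\R^4$ of $\mathfrak{so}(5)=\mathfrak{so}(4)\oplus\R^4$ is irreducible and does not occur in $\mathfrak{so}(4)$. It also generates $\mathfrak{so}(5)$. So the Lie algebra of $S(A')$ lies in $\mathfrak{so}(4)$, and $\R J_Ab$ is the unique line which it annihilates. This line is therefore independent of the decomposition $A'=A\wedge b$. The decompositions form a connected set, so the vector $c(A')=J_Ab$ is independent of it too. It changes sign with the orientation of $A'$.

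Now send a tuple $(v_1,\ldots,v_{j+1})$ with oriented span $A'$ to $|v_1\wedge\ldots\wedge v_{j+1}|\,c(A')$, and send dependent tuples to zero. This map is alternating and linear in the last variable, hence multilinear. It is thus a vector cross product. The associated $(j+2)$-form $\phi$ defines a $\mathrm G_2$-structure if $n=7$, and a $Spin(7)$-structure if $n=8$. Since intrinsic transports preserve $J_A$, we have $\iota_v\nabla_v\phi=0$ for all $v$.

For $n=7$ this says that the structure is nearly parallel, so $X$ is Einstein with non-negative scalar curvature \cite{FKMS}. Then $X$ is flat, a contradiction. For $n=8$ the form $\phi$ is self-dual for one of the orientations, and so is $\nabla_v\phi$. Hence also $v\wedge\nabla_v\phi=0$, and $\phi$ is parallel. This contradicts $G=SO(8)$.
\end{proof}

\section{Back to oriented Grassmannians}

\subsection{Invariance of smooth functions}

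Let $M$ be compact with non-positive sectional curvature, and let $\tilde M=\R^l\times X_1\times\ldots\times X_r$ be the de Rham decomposition of its universal cover. Eberlein \cite{Eb1,Eb2} showed that the translations in $\pi_1(M)$ span $\R^l$, that $\pi_1(M)$ projects to a lattice of $X_1\times\ldots\times X_r$, and that the non-symmetric factors split off this lattice up to finite index. We use his results in the following form.
\begin{itemize}
\item[(E)] For each non-symmetric $X_i$, the deck transformations which act on $\R^l$ by translations and on all $X_{i'}$, $i'\neq i$, by the identity induce a discrete cocompact group $\Gamma_i$ of isometries of $X_i$.
\end{itemize}

\begin{lemma}\label{lem:split}
Let $\varphi\in C^\infty(\grass kM)$ be intrinsically invariant, and lift it to $\tilde M$. Then $\langle\nabla\varphi(A),u\rangle=0$ if $u$ is tangent to $\R^l$, or if $u$ is the $X_i$-component of a vector in $A$.
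\end{lemma}

\begin{proof}
Let $v\in A$ be a unit vector. Let $F$ be the product of $\R^l$ with the geodesics, or points, determined by the components of $v$ in the $X_i$. It suffices to treat $u\perp v$ tangent to $F$. The submanifold $F$ is flat and totally geodesic, and $T\tilde M$ has a parallel trivialisation over it. In this trivialisation write $\varphi=\varphi(y,A)$, $y\in F$. Let $g_\sigma$ be the rotations in the plane of $v$ and $u$ with $\frac d{d\sigma}|_0\,g_\sigma v=u$. Intrinsic invariance gives
\[
\varphi(y+tg_\sigma v,g_\sigma A)=\varphi(y,g_\sigma A).
\]
Differentiate at $\sigma=0$. The vertical derivatives of $\varphi$ are bounded because $M$ is compact, so $t\,\partial_u\varphi(y+tv,A)$ is bounded in $t$. But $\partial_u\varphi(y+tv,A)=\partial_u\varphi(y,A)$, which must therefore vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $k=1$ we apply \eqref{eq:egidi}, so let $2\leq k\leq n-1$. Let $\varphi$ be smooth and intrinsically invariant, and lift it to $\tilde M$. Consider a non-symmetric factor $X_i$ of dimension $n_i\geq4$. We claim that $\nabla\varphi$ is orthogonal to $X_i$.

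Put $j=\min(k,n_i)\geq2$. Fix a frame $e'$ of the product of the remaining factors, and an oriented $k$-plane $A_0\subset\R^{n_i}\oplus\R^{n-n_i}$ whose projection to $\R^{n_i}$ is $\R^j$. Define
\[
f(e)=\varphi\big((e\oplus e')A_0\big),\qquad e\in PX_i .
\]
Then $f$ depends only on $e_1,\ldots,e_j$, and $Z_1f=\ldots=Z_jf=0$ by Lemma \ref{lem:split}. The same lemma shows that $\varphi$ is invariant under the translations of $\R^l$, so $f$ is invariant under the group $\Gamma_i$ of (E).

We apply Section 4 to $X_i$. If $m$ is even, then $n_i$ is even and $(\mathrm P_2)$ holds. This follows from Proposition \ref{prop:P2} when $n_i=4$ or $n_i\equiv2\pmod4$, and from $(\mathrm C_2)$ and \eqref{eq:egidi} in the other dimensions. So for either parity of $m$, Proposition \ref{prop:two} shows that $f$ is parallel. As $e$, $e'$ and $A_0$ vary, the planes $(e\oplus e')A_0$ fill a dense set, and the claim follows.

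The curvature operator is the direct sum of the curvature operators $\cR_i$ of the factors and a zero block. By the claim and \eqref{eq:ricci}, $\cR_iW_\varphi=0$ for the factors just considered. Every other $X_i$ is symmetric of non-compact type or has dimension at most three, so it has $\cR_i\leq0$. Hence $\langle\cR W_\varphi,W_\varphi\rangle\leq0$, and \eqref{eq:egidi} gives $\nabla\varphi=0$.
\end{proof}

\subsection{Measurable functions and density of orbits}

\begin{proof}[Proof of Theorem \ref{thm:meas}]
Replacing $\varphi$ by $\arctan\varphi$, we may assume that it is bounded. Let $\sL$ be the identity plus the non-negative Laplacian of the compact manifold $\grass kM$. For $t>0$ put
\[
\varphi_t=(1+t\sL)^{-1}\varphi\in H^2,\qquad\delta(t)=\sqrt t\,\|\sL^{1/2}\varphi_t\| .
\]
By the spectral theorem, $\varphi_t\to\varphi$ in $L^2$ as $t\to0$, and $\int_0^\infty\delta(t)^2\,dt/t=\|\varphi\|^2$. Since $1/(t\log(1/t))$ is not integrable at $0$, there is a sequence $t_\nu\to0$ with
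\begin{equation}\label{eq:seq}
\log(1/t_\nu)\,\delta(t_\nu)^2\to0 .
\end{equation}
Let $Y$ be a smooth horizontal vector field on $\grass kM$ whose value at each $A$ projects into $A$. Then $Y\varphi=0$ as a distribution, and therefore
\[
Y\varphi_t=t(1+t\sL)^{-1}[\sL,Y]\varphi_t .
\]
The commutator has order two, so it is bounded from $H^1$ to $H^{-1}$. The operator $(1+t\sL)^{-1}\sL^{1/2}$ has norm at most $t^{-1/2}$ on $L^2$. Thus $\|Y\varphi_t\|\leq C\delta(t)$, with $C$ independent of $t$. Finitely many such fields span the intrinsic directions, so
\[
\|\Pi\nabla\varphi_t\|\leq C\delta(t),\qquad\|\nabla\varphi_t\|\leq Ct^{-1/2}\delta(t).
\]
Inequality \eqref{eq:log} extends to $H^1$ by density. With $\Lambda=1/t$ and $t$ small, it gives
\[
\|\sC_{n^2}^{-1}\nabla\varphi_t\|^2\leq C^2\big(\log(1/t)+1\big)\delta(t)^2 .
\]
By \eqref{eq:seq}, $(\nabla\varphi_{t_\nu},\zeta)=(\sC_{n^2}^{-1}\nabla\varphi_{t_\nu},\sC_{n^2}\zeta)\to0$ for every smooth semi-basic field $\zeta$. Hence $\nabla\varphi=0$.
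\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
For an open set $U\subset\grass kM$, let $I(U)$ and $T(U)$ be the unions of the orbits of its elements. On the frame bundle they correspond to the saturations of the preimage of $U$ under the groups generated by the flows of the $Z_u$, with $u\in\R^k$ and $u\in\R^n$ respectively. So both sets are open.

The indicator function of $I(U)$ is intrinsically invariant, hence parallel by Theorem \ref{thm:meas}. Each translate of the preimage of $U$ by the larger group therefore lies over $I(U)$, up to a null set. Countably many translates cover the preimage of $T(U)$, so $T(U)\setminus I(U)$ is a null set. Being closed in the open set $T(U)$, it is also nowhere dense.

Let $U$ run through a countable basis of the topology, and let $A$ lie in none of the sets $T(U)\setminus I(U)$. Such planes form a residual set of full measure. If $T(A)$ meets a basic set $U$, then $A\in T(U)$, so $A\in I(U)$ and $I(A)$ meets $U$. Thus $I(A)$ is dense in $T(A)$.
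\end{proof}

\begin{rmk}\label{rmk:open}
Condition $(\mathrm C_2)$ entered the proof of Theorem \ref{thm:main} only through $(\mathrm P_2)$. To obtain the theorem for all compact manifolds of non-positive sectional curvature and all $k$, it therefore remains to prove $(\mathrm P_2)$ for irreducible non-symmetric $X$ of dimension $8,12,16,\ldots$. We leave this open.
\end{rmk}

\end{document}
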